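# Sampling star-shaped bodies with optimal dependence on the kernel volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S\subset\mathbb R^n$ be a star-shaped body whose kernel occupies at least an $\eta$ fraction of its volume. We sample from $S$ with $\tilde O(\min\{n^2/\eta^2,\ n^{5/2}/\eta\})$ membership queries per point, after $\tilde O(n^3)$ queries to the kernel. The dependence on the accuracy is polylogarithmic, and we prove that $\Omega(1/\eta)$ queries are necessary. The analysis rests on a sharp, dimension-free isoperimetric inequality: the Cheeger constant of $S$ is at least $c\eta$ times that of its kernel. We also give a polynomial-time sampler that needs no oracle for the kernel.

## 1. Introduction

Let $n\ge2$. The *kernel* of a compact set $S\subset\mathbb R^n$ is the convex set
$$\ker S=\{z\in S:[z,x]\subseteq S\text{ for all }x\in S\}.$$
Throughout, $K\subseteq\ker S$ is a convex body with $|K|\ge\eta|S|$, and $D=\operatorname{diam}S$. Here $|A|$ is the volume of $A$. We write $\pi_A$ for the uniform distribution on $A$, $B^n$ for the unit ball, and $G$ for a standard Gaussian vector. The letters $c,C$ denote positive universal constants. A distribution is *$M$-warm* if its density relative to the target is at most $M$.

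In algorithmic statements we assume
$$B^n\subseteq K\subseteq S\subseteq RB^n,$$
and that $R$, $\eta$ and an accuracy $\varepsilon\in(0,1/2)$ are given. We count membership queries and allow exact real arithmetic. The notation $\tilde O$ hides powers of $\log(nR/(\eta\varepsilon))$.

### 1.1 Previous results

Chandrasekaran, Dadush and Vempala [CDV] proved that the Cheeger constant of $S$ satisfies $h(S)\ge\eta/(4D)$. They gave examples with $h(S)\le C\eta\log(e/\eta)/D$. They also proved an isoperimetric inequality with coefficient $c\eta^{3/2}/\sqrt{M_S}$, where $M_S=\operatorname{tr}\operatorname{Cov}(\pi_S)$. Their sampler uses oracles for both $S$ and its kernel. Its stated amortized cost is $\tilde O(n^3/(\eta^4\varepsilon^2))$ queries.

Vempala and Wibisono [VW] recently obtained polylogarithmic dependence on $\varepsilon$. For star-shaped bodies their bound is $\tilde O(n^3MC_P)$ queries from an $M$-warm start, where $C_P$ is the Poincaré constant of $\pi_S$. A uniform point of the kernel gives $M=1/\eta$, and [CDV] gives $C_P=O(D^2/\eta^2)$. To my knowledge these are the best previous bounds for star-shaped bodies.

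For convex bodies, near-isotropic rounding takes $\tilde O(n^3)$ queries [LPST]. A sample then costs $\tilde O(n^2)$ queries from a warm start [KVZ].

| | Queries per sample |
|---|---|
| [CDV] | $\tilde O(n^3\eta^{-4}\varepsilon^{-2})$ |
| [VW], started in the kernel | $\tilde O(n^3D^2\eta^{-3})$ |
| This paper | $\tilde O(\min\{n^2\eta^{-2},\ n^{5/2}\eta^{-1}\})$ |

### 1.2 New results

Define
$$\sigma(A)=\sup_{u\ 1\text{-Lipschitz}}\ \min_{a\in\mathbb R}\int|u-a|\,d\pi_A,
\qquad
\ell=\min\Big\{\sigma(K),\ \sigma(S),\ \frac{D}{\log(e/\eta)}\Big\}.$$

**Theorem 1 (isoperimetry).** For every measurable partition $S=S_1\cup S_2\cup S_3$,
$$|S_3|\ge\frac{c\eta}{\ell}\operatorname{dist}(S_1,S_2)\min\{|S_1|,|S_2|\}.\tag{1}$$
For every Lipschitz $f:\mathbb R^n\to\mathbb R$ and every $r\ge\int|x|\,d\pi_K$,
$$\operatorname{Var}_{\pi_S}f\le\frac{C\ell^2}{\eta^2}\int|\nabla f|^2\,d\pi_S,\tag{2}$$
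$$\operatorname{Var}_{\pi_S}f\le\frac{C\ell}{\eta}\int\Big(r|\nabla f|^2+\frac1r\langle x,\nabla f\rangle^2\Big)d\pi_S.\tag{3}$$

Since $\sigma(K)\le1/h(K)$ and $\sigma(S)\le\sqrt{M_S}$, inequality (1) gives
$$h(S)\ge c\eta\max\Big\{h(K),\ \frac1{\sqrt{M_S}},\ \frac{\log(e/\eta)}D\Big\}.$$

- The first term is dimension-free. With the recent proof of the KLS conjecture [BKL, BaK], it gives $h(S)\ge c\eta$ when $K$ is isotropic. For nested *convex* bodies, E. Milman proved quadratic dependence on $\eta$ and asked whether the true order is linear or quadratic [M, §5.2]. Theorem 1 covers that case and gives the linear order.
- The second term improves the factor $\eta^{3/2}$ of [CDV] to $\eta$.
- The third term matches the examples in [CDV, Theorem 9], closing the logarithmic gap there.

The first term is sharp in every dimension. For $L\ge2$, take
$$S=\big(([-L,L]\times[-1,1])\cup([-1,1]\times[-2,2])\big)\times[-1,1]^{n-2}.$$
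Its kernel is $[-1,1]^n$, so $\eta=1/(L+1)$ and $\sigma(K)\le C$. The cut $x_1=0$ and the function $f=x_1$ attain (1) and (2) up to constants.

**Theorem 2 (sampling).** Given membership oracles for $S$ and $K$, one can output a point within total variation distance $\varepsilon$ of $\pi_S$ using $\tilde O(n^3)$ queries to $K$, followed by
$$N=\tilde O\Big(\min\Big\{\frac{n^2}{\eta^2},\ \frac{n^{5/2}}{\eta}\Big\}\Big)$$
queries to $S$. Each further $N$ queries give another point. The whole output sequence is within total variation distance $\varepsilon$ of a sequence $(Y_i)$ of exactly uniform points satisfying $|\operatorname{Corr}(f(Y_i),g(Y_j))|\le\varepsilon^{|i-j|}$ for all nonconstant $f,g\in L^2(\pi_S)$.

Inserting (2) into [VW] would give only $\tilde O(n^3/\eta^3)$. The further gain comes from a different Markov chain, which has a spectral gap and can exploit (3).

**Theorem 3 (lower bound).** Let $n\ge3$ and $2^{-n}\le\eta\le1/8$. Any algorithm that samples within total variation distance $1/4$ needs at least $1/(16\eta)-1$ queries to $S$ in the worst case. This holds even if $R=O(n/\eta)$ and $\ker S$ is given explicitly.

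Thus, up to factors polynomial in $n$ and logarithms, the query complexity is exactly linear in $1/\eta$.

**Theorem 4 (no kernel oracle).** Given a membership oracle for $S$ alone, one can sample within total variation distance $\varepsilon$ of $\pi_S$ in expected time $\operatorname{poly}(n,1/\eta,\log R,\log(1/\varepsilon))$. No warm start is required.

I do not optimize the polynomial in Theorem 4. I also do not know whether $N$ in Theorem 2 can be reduced to $\tilde O(n^2/\eta)$.

### 1.3 Results used

**(A) Needle decomposition** (Klartag [K17, Theorems 1.2 and 1.5], Euclidean case). Let $\zeta:\mathbb R^n\to\mathbb R$ be bounded, Borel and compactly supported, with $\int\zeta=0$. There are a 1-Lipschitz function $u$, a partition of $\mathbb R^n$ into sets $\gamma$, a measure $\nu$ on the parts, and measures $\mu_\gamma$ on $\gamma$, such that Lebesgue measure equals $\int\mu_\gamma\,d\nu(\gamma)$. For $\nu$-almost every $\gamma$:

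- $\int\zeta\,d\mu_\gamma=0$;
- either $\gamma$ is a point, or it is an interval of a line on which $u$ is affine with slope $\pm1$ and $\mu_\gamma$ has a positive log-concave density.

**(B) The KLS constant.** Let $\psi_n^2$ be the supremum of the Poincaré constants of isotropic log-concave measures on $\mathbb R^n$. Then $\sigma(K)\le\psi_n\|\operatorname{Cov}\pi_K\|_{\rm op}^{1/2}$. It is now known that $\psi_n\le C$ [BKL, BaK]. For Theorem 2, the earlier bound $\psi_n\le C\sqrt{\log n}$ [K23] suffices.

**(C) Mean gauge** (Bizeul and Klartag [BK, Corollary 1.7]). Write $\|x\|_K=\inf\{t>0:x\in tK\}$. If $K$ is a convex body and $\pi_K$ has mean zero and identity covariance, then $\mathbb E\|G\|_K\le C\psi_n\sqrt{\log n}$. Such a body contains $B^n$ [KLS].

**(D) Rounding** (Liu, Peng, Stepin and Tang [LPST, Theorem 1.1]). For a convex body $B^n\subseteq K\subseteq RB^n$, an algorithm using $\tilde O(n^3)$ queries finds affine coordinates in which, with probability at least $5/6$,
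$$\tfrac12I\preceq\operatorname{Cov}\pi_K\preceq2I,\qquad\Big|\int x\,d\pi_K\Big|\le\tfrac12.\tag{4}$$

## 2. Proof of Theorem 1

Following [CDV], we use the fact that a line meeting the kernel meets $S$ in an interval. The new step is to balance the function under study against a subset of the kernel. Then all of its mass lies on needles that meet the kernel. As in [K17], the function $u$ in (A) controls lengths along needles.

**Lemma 5.** Let $\rho$ be positive and log-concave on an open interval of length at most $D$. Let $M=\int\rho$ and $\rho_*=\sup\rho$. For $0<\theta<\rho_*$,
$$\int_{\{\rho<\theta\}}\rho\le\min\Big\{\frac{\theta M}{\rho_*},\ \frac{\theta D}{\log(\rho_*/\theta)}\Big\}.$$

*Proof.* Extend $\rho$ continuously to the endpoints, and translate so that $\rho(0)=\rho_*$. Suppose $\rho$ drops below $\theta$ to the right of $0$. Take $b>0$ with $\rho(b)=\theta$, and put $a=\log(\rho_*/\theta)/b$.

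By log-concavity, $\rho(t)\ge\rho_*e^{-at}$ on $[0,b]$, and the reverse inequality holds beyond $b$. So the mass of $[0,b]$ is at least $(\rho_*-\theta)/a$, and the mass beyond $b$ is at most $\theta/a=\theta b/\log(\rho_*/\theta)$. In particular, the mass beyond $b$ is at most a $\theta/\rho_*$ fraction of the mass to the right of $0$. Add the corresponding bounds on the left. ∎

**Lemma 6 (one good needle).** Let $Z\subseteq K$ be Borel with $|Z|\ge|K|/2$. Let $\varphi:S\to[0,\infty)$ be bounded and Borel, with $\varphi=0$ on $Z$ and $\int_S\varphi>0$. Let $\Psi:S\to[0,\infty]$ be Borel and integrable.

There are a point $z\in Z$ with $|z|\le120r$, a unit vector $\xi$, an open interval $I\ni0$ with $z+I\xi\subseteq S$, and a positive function $\rho$ on $I$, such that
$$\int_I\varphi(z+t\xi)\rho(t)\,dt=\frac1{|Z|}\int_S\varphi,\qquad
\int_I\Psi(z+t\xi)\rho(t)\,dt\le\frac6{|Z|}\int_S\Psi,\tag{5}$$
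and, for every measurable $w\ge0$,
$$\int_I\Big|\int_0^tw(s)\,ds\Big|\,\rho(t)\,dt\le\frac{C\ell}\eta\int_Iw\rho.\tag{6}$$

*Proof.* **Choosing the needle.** Apply (A) to
$$\zeta=\frac{\varphi}{\int_S\varphi}-\frac{1_Z}{|Z|},$$
extended by zero outside $S$. Choose $\gamma$ from the probability measure $\mu_\gamma(Z)\,d\nu(\gamma)/|Z|$, and put $\lambda=\mu_\gamma|_S/\mu_\gamma(Z)$. Almost surely,
$$\lambda(Z)=1,\qquad\int\varphi\,d\lambda=\frac1{|Z|}\int_S\varphi.$$
Since $\zeta<0$ on $Z$, the needle is almost surely not a point. It meets $\ker S$, so $\gamma\cap S$ is an interval, of length at most $D$. On this interval $\lambda$ has a log-concave density $\rho$.

For every Borel $F\ge0$ we have $\mathbb E\int F\,d\lambda\le|Z|^{-1}\int_SF$. Let $a_K$ and $a_S$ be medians of $u$ under $\pi_K$ and $\pi_S$. Apply Markov's inequality, with factor $6$, to the five functions
$$\Psi,\qquad 1,\qquad |x|1_Z,\qquad |u-a_K|1_Z,\qquad |u-a_S|.$$
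With positive probability all five bounds hold. We obtain a needle satisfying (5) and
$$1\le M:=\lambda(S)\le\frac{12}\eta,\qquad\int_Z|x|\,d\lambda\le12r,$$
$$\int_Z|u-a_K|\,d\lambda\le12\sigma(K),\qquad\int|u-a_S|\,d\lambda\le\frac{12\sigma(S)}\eta.$$

**Choosing the point.** Draw $z$ from the probability measure $\lambda|_Z$, and let $\rho_*=\sup\rho$. Consider four bad events.

1. $|z|>120r$. This has probability at most $1/10$.
2. $\rho(z)<1/(2400\sigma(K))$. The set $\{|u-a_K|\le120\sigma(K)\}$ has probability at least $9/10$, and its length on the needle is at most $240\sigma(K)$. So this event has probability at most $1/10+1/10$.
3. $\rho(z)<\rho_*/(10M)$. By Lemma 5 this has probability at most $1/10$.
4. $\rho(z)<\theta:=\log(eM)/(20D)$. Since $\rho_*\ge M/D$, we have $\rho_*/\theta\ge20M/\log(eM)\ge\sqrt{eM}$. By Lemma 5 this event has probability at most $1/10$.

Fix $z\in Z$ in the interior of the interval and outside all four events. Parametrize the interior of the interval as $z+t\xi$, $t\in I$. Then
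$$\frac M{\rho(0)}\le\min\Big\{2400\,\sigma(K)M,\ \frac{10M^2}{\rho_*},\ \frac{20DM}{\log(eM)}\Big\}.$$
A density of mass $M$ bounded by $\rho_*$ has first absolute moment at least $M^2/(4\rho_*)$ about every point. Hence $M^2/\rho_*\le48\sigma(S)/\eta$. Also, $M/\log(eM)$ is increasing for $M\ge1$. Using $M\le12/\eta$, we conclude that $M/\rho(0)\le C\ell/\eta$.

**The tail bound.** Extend $\rho$ by zero. By log-concavity, $\rho(t+s)/\rho(t)$ is nonincreasing in $t\in I$ for each $s\ge0$. So for $t\ge0$ in $I$,
$$\int_t^\infty\rho\le\frac{\rho(t)}{\rho(0)}\int_0^\infty\rho\le\frac{C\ell}\eta\,\rho(t).$$
The same bound holds for the left tail when $t\le0$. Fubini's theorem gives (6). ∎

*Proof of Theorem 1.* Let $f$ be Lipschitz, and let $a$ be a median of $f$ under $\pi_K$. Let $g$ be either $(f-a)_+$ or $(a-f)_+$. Then $Z=\{x\in K:g(x)=0\}$ has $|Z|\ge|K|/2$. We claim that
$$\int_Sg\le\frac{C\ell}\eta\int_S|\nabla g|,\qquad
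\int_Sg^2\le\frac{C\ell^2}{\eta^2}\int_S|\nabla g|^2,\tag{7}$$
$$\int_Sg^2\le\frac{C\ell}{\eta r}\int_S\big(r^2|\nabla g|^2+\langle x,\nabla g\rangle^2\big).\tag{8}$$

We may assume $\int_Sg>0$. For each of the three inequalities, apply Lemma 6 with $\varphi$ the left integrand and $\Psi$ the right integrand. Set $\Psi=\infty$ on the null set where $g$ is not differentiable. By (5), $g$ is differentiable at almost every point of the chosen needle, and it suffices to prove the inequality on that needle with weight $\rho$.

Write $\bar g(t)=g(z+t\xi)$. Then $\bar g(0)=0$ and $\bar g'=\langle\xi,\nabla g\rangle$ almost everywhere. Taking $w=|\bar g'|$ in (6) gives the first inequality in (7). Taking $w=2\bar g|\bar g'|$ and applying Cauchy–Schwarz gives the second.

For (8), take $w(t)=(r^2+t^2)\bar g'(t)^2$. Since $\int_0^\infty(r^2+s^2)^{-1}ds=\pi/(2r)$, Cauchy–Schwarz gives
$$\bar g(t)^2\le\frac\pi{2r}\Big|\int_0^tw\Big|.$$
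At $x=z+t\xi$ we have $t\bar g'(t)=\langle x-z,\nabla g(x)\rangle$. Since $|z|\le120r$,
$$w(t)\le C\big(r^2|\nabla g(x)|^2+\langle x,\nabla g(x)\rangle^2\big).$$
Now (6) gives (8).

Adding the inequalities for the two choices of $g$ proves (2) and (3). It also proves
$$\int_S|f-a|\le\frac{C\ell}\eta\int_S|\nabla f|.$$
Apply this to $f=\min\{\operatorname{dist}(\cdot,S_1),d\}$, where $d=\operatorname{dist}(S_1,S_2)$. The left side is at least $d\min\{|S_1|,|S_2|\}$, and $|\nabla f|\le1_{S_3}$ almost everywhere on $S$. This proves (1). ∎

## 3. The homothety walk: proof of Theorem 2

The ball walk can be stuck near the boundary for a long time. A contraction towards a point of the kernel, however, never leaves $S$. Our walk uses random contractions and their inverses. These moves also control the radial derivative in (3).

Fix a parameter $m>0$, and put $\tau=1/(8n)$ and $s=1/(2m)$.

> **One step from $x\in S$.** Draw independently $U$ uniform on $[2\tau,4\tau]$ and $W\sim N(0,s^2I)$. Let $H(y)=e^{-U}y+\tau W$. With probability $e^{-nU}/4$, propose $H(x)$. With probability $1/4$, propose $H^{-1}(x)$. Move if a point was proposed and it lies in $S$. Otherwise stay at $x$.

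Each step uses at most one query. Let $P$ be the transition operator. The Jacobian of $H$ is $e^{-nU}$, so the substitution $y=H(x)$ shows that $P$ is reversible for $\pi_S$. This holds for every $m$ and every choice of origin. The Dirichlet form is
$$\mathcal E(f):=\langle f,(I-P)f\rangle=\frac14\,\mathbb E\Big[e^{-nU}\int1_S(Hx)\,(f(Hx)-f(x))^2\,d\pi_S(x)\Big].\tag{9}$$
The walk stays put with probability at least $1/2$, so $0\preceq P\preceq I$. Its spectral gap is $\operatorname{gap}(P)=\inf_f\mathcal E(f)/\operatorname{Var}_{\pi_S}f$.

**Proposition 7.** Suppose $0\in\operatorname{int}K$, $m\ge\mathbb E\|G\|_K$ and $r\ge\int|x|\,d\pi_K$. Then
$$\frac1{\operatorname{gap}(P)}\le C+Cn^2\min\Big\{\frac{m^2\ell^2}{\eta^2},\ \frac\ell\eta\Big(m^2r+\frac1r\Big)\Big\}.$$

*Proof.* We smooth a test function by averaging over contractions, and apply Theorem 1 to the result.

**Two auxiliary densities.** Let $\phi_s$ be the density of $N(0,s^2I)$. Define
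$$p(w)=\frac{\phi_s(w)(1-\|w\|_K)_+^2}{\mathbb E(1-\|sG\|_K)_+^2},\qquad
q(u)=\frac1\tau\sin^2\Big(\frac{\pi u}{2\tau}\Big)1_{[2\tau,4\tau]}(u).$$
By Jensen's inequality the denominator of $p$ is at least $1/4$, so $p\le4\phi_s$. The density $p$ is Lipschitz and supported in $K$. The density $q$ is at most twice the density of $U$.

For every $a$ in the polar body $K^\circ$ we have $m\ge\mathbb E\langle a,G\rangle_+=|a|/\sqrt{2\pi}$. Hence $\|\cdot\|_K$ is $\sqrt{2\pi}\,m$-Lipschitz. Differentiating $p$ and $q$, we get for every unit vector $\theta$
$$\int\frac{(\partial_\theta p)^2}p\le4\Big(\frac2{s^2}+16\pi m^2\Big)\le Cm^2,\qquad
\int\frac{(q')^2}q=\frac{\pi^2}{\tau^2}.\tag{10}$$

Let $U'\sim q$ and $W'\sim p$ be independent, and put $H'(x)=e^{-U'}x+\tau W'$. Since $1-e^{-U'}\ge\tau$ and $0\in K$, we have $\tau W'\in(1-e^{-U'})K$. Therefore $H'(S)\subseteq S$.

**Smoothing.** Let $f$ be bounded and Borel on $S$, extended by zero. Define
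$$F(x)=\mathbb Ef(H'x),\qquad v(x)=\mathbb E\big(f(H'x)-f(x)\big)^2.$$
Then $(F-f)^2\le v$. By (9), the two density comparisons, and $e^{-nU}\ge1/2$,
$$\int v\,d\pi_S\le64\,\mathcal E(f).\tag{11}$$

Write $F(x)=\int\Phi(e^{-u}x)q(u)\,du$, where $\Phi(y)=\int f(y+\tau w)p(w)\,dw$. The function $\Phi$ is $C^1$, with bounded gradient
$$\nabla\Phi(y)=-\frac1\tau\int f(y+\tau w)\nabla p(w)\,dw.$$
So $F$ is $C^1$ and Lipschitz. Since $\int\nabla p=0$,
$$\partial_\theta F(x)=-\frac1\tau\,\mathbb E\Big[e^{-U'}\big(f(H'x)-f(x)\big)\frac{\partial_\theta p}p(W')\Big].$$
For the radial derivative, integrate by parts in $u$ and use $\int q'=0$:
$$\langle x,\nabla F(x)\rangle=-\int\frac d{du}\big[\Phi(e^{-u}x)\big]\,q(u)\,du
=\mathbb E\Big[\big(f(H'x)-f(x)\big)\frac{q'}q(U')\Big].$$
Cauchy–Schwarz and (10) now give
$$|\nabla F(x)|^2\le Cn^2m^2v(x),\qquad\langle x,\nabla F(x)\rangle^2\le Cn^2v(x).$$

Finally, $\operatorname{Var}f\le2\operatorname{Var}F+2\int v\,d\pi_S$. Bound $\operatorname{Var}F$ by (2) or (3), and apply (11). Bounded functions are dense in $L^2(\pi_S)$, so the proposition follows. ∎

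**Corollary 8.** If $K$ satisfies (4), then the walk with $m=C\psi_n\sqrt{\log n}$ satisfies
$$\frac1{\operatorname{gap}(P)}\le T(\eta):=C\psi_n^4\,n^2\log n\cdot\min\Big\{\frac1{\eta^2},\frac{\sqrt n}\eta\Big\}.$$
Here $\psi_n$ may be replaced by any upper bound for it.

*Proof.* Write $K=AK_0+b$, where $K_0$ is isotropic, $A=(\operatorname{Cov}\pi_K)^{1/2}$ and $|b|\le1/2$. Since $AK_0\supseteq2^{-1/2}B^n$, we have $-b\in2^{-1/2}AK_0$. By convexity, $(1-2^{-1/2})AK_0\subseteq K$.

Since $A^{-2}\preceq2I$, the vector $\sqrt2G$ has the law of $A^{-1}G$ plus an independent centered Gaussian. Jensen's inequality and (C) give
$$\mathbb E\|G\|_K\le C\,\mathbb E\|A^{-1}G\|_{K_0}\le C\,\mathbb E\|G\|_{K_0}\le C\psi_n\sqrt{\log n}.$$
By (B), $\ell\le\sqrt2\,\psi_n$. Apply Proposition 7 with $r=2\sqrt n$. ∎

*Proof of Theorem 2.* Run algorithm (D) independently $k=\lceil\log(3/\varepsilon)\rceil$ times. With probability at least $1-\varepsilon/3$, at least one of the resulting coordinate systems satisfies (4). Condition on $k$ coordinate systems for which this happens.

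Each coordinate system defines a homothety walk that is reversible for $\pi_S$. Let $\bar P$ be the average of these $k$ walks. Dirichlet forms average, so $\operatorname{gap}(\bar P)\ge1/(kT(\eta))$. For an $M$-warm distribution $\mu$, it follows that
$$4\,d_{TV}(\mu\bar P^j,\pi_S)^2\le\chi^2(\mu\bar P^j\,\|\,\pi_S)\le M\exp\Big(-\frac{2j}{kT(\eta)}\Big).\tag{12}$$

First apply this construction to the body $K$ itself, for which we may take $\eta=1$. Start from $\pi_{B^n}$, which is $R^n$-warm. After $O(kT(1)\log(R^n/\varepsilon))=\tilde O(n^3)$ queries to $K$, the current point is within distance $\varepsilon/3$ of $\pi_K$.

From that point, run $\bar P$ in $S$ for
$$N=\big\lceil kT(\eta)\log(3/(\eta\varepsilon))\big\rceil$$
steps. Since $\pi_K$ is $1/\eta$-warm for $\pi_S$, (12) shows that this adds an error of at most $\varepsilon/3$. The total error, including the failure of rounding, is at most $\varepsilon$.

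For further samples, continue the walk and output every $N$th state. Except with probability $\varepsilon$, the entire output can be coupled with that of a stationary chain with the gap above. On mean-zero functions, $\bar P^N$ has norm at most $\varepsilon$, which gives the correlation bound. This bound survives averaging over the coordinate systems, because the stationary marginal is always $\pi_S$. ∎

## 4. Proof of Theorem 3

We hide half of the volume in a long spike with a small entrance. An extra coordinate makes the kernel independent of the spike.

Let $d=n-1$ and $B=B^d$. Define $a$ by $a^d=4\eta$, so that $1/2\le a<1$. For a unit vector $u\in\mathbb R^d$, put
$$C_u=\operatorname{conv}(aB\cup\{Lu\}),\qquad A_u=C_u\setminus B.$$
By continuity we can choose $L>1$ so that $|A_u|=2|B|$. Since $3|B|\ge|C_u|\ge La^{d-1}|B^{d-1}|/d$, we have $L=O(n/\eta)$. Define
$$S_0=(B\times[0,1])\cup(aB\times[0,2]),\qquad S_u=S_0\cup(C_u\times[0,1]).$$

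**The kernel is $K=aB\times[0,1]$ for every $u$.** The set $S_u$ is a union of convex sets containing $K$, so $K\subseteq\ker S_u$. Conversely, let $(w,t)\in S_u$. If $|w|>a$, the segment from $(aw/|w|,2)$ to $(w,t)$ leaves $S_u$ near its first endpoint. If $t>1$, the same is true of the segment from $(e_1,1)$ to $(w,t)$. So $\ker S_u=K$.

We have $|S_u|=(3+4\eta)|B|$ and $|K|=4\eta|B|$. Hence $|K|\ge\eta|S_u|$, and the spike $A_u\times[0,1]$ has probability at least $1/2$ under $\pi_{S_u}$. A fixed translation and a dilation by $2$ put $B^n$ inside the kernel, with $R=O(n/\eta)$.

**A fixed point rarely lies in the spike.** If $w\in A_u$, then $|w|>1$ and $w$ is within distance $a$ of the ray $\mathbb R_+u$. So the angle between $w$ and $u$ is at most $\arcsin a$. For fixed $w$ and uniformly random $u$,
$$\Pr(w\in A_u)\le\frac{\int_0^ay^{d-2}(1-y^2)^{-1/2}dy}{2\int_0^1y^{d-2}(1-y^2)^{-1/2}dy}\le\frac{a^{d-1}}2\le4\eta.$$
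The middle inequality follows by substituting $y=ay'$ in the numerator.

Consider an algorithm making at most $q$ queries. Run it against the oracle for $S_0$. Its queries and output are independent of $u$, so the probability that any of them lies in the spike is at most $4\eta(q+1)$. When none does, the run against $S_u$ with the same randomness is identical, and its output misses the spike.

A correct algorithm outputs a point of the spike with probability at least $1/2-1/4$. Therefore $4\eta(q+1)\ge1/4$. ∎

## 5. Proof of Theorem 4

We first find coordinates in which $K$ contains a reasonably large ball, without locating that ball. We then run a walk that does not need to know where the ball is.

### 5.1 Rounding without a kernel oracle

Write $w_A(\theta)$ for the width of $A$ in the unit direction $\theta$.

**Lemma 9.** For every $\theta$, $\ w_S(\theta)\le2n\,w_K(\theta)/\eta$.

*Proof.* Some section $K\cap\{\langle\cdot,\theta\rangle=t_0\}$ has $(n-1)$-volume at least $|K|/w_K(\theta)$. For $x\in S$, the cone over this section with apex $x$ lies in $S$. Its volume is thus at most $|K|/\eta$. This gives $|\langle x,\theta\rangle-t_0|\le n\,w_K(\theta)/\eta$. ∎

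The next proof obtains cutting planes from a Gaussian smoothing of a logarithm. Lee and Valiant [LV] used this idea to optimize star-convex functions.

**Lemma 10.** Using only the oracle for $S$, in expected time $\operatorname{poly}(n,\log R,\log(1/\varepsilon))$, one can find linear coordinates with the following property. With probability at least $1-\varepsilon$, the diameter of $S$ is at most $4n/\eta$, and $K$ contains a ball of known radius $r_0\ge\eta/\operatorname{poly}(n,\log R)$.

*Proof.* We run the ellipsoid method, maintaining $E\supseteq K$ and starting from $E=RB^n$. We use the standard shallow cut [GLS, §3.3]: the set $\{x\in B^n:x_1\le1/(2n)\}$ lies in an explicit ellipsoid of volume at most $e^{-c/n}|B^n|$, with semi-axes at most $2$.

Since $K\supseteq B^n$, fewer than $N_0=\lceil Cn^2\log(2R)\rceil$ valid cuts are possible. The semi-axes of $E$ therefore never exceed $2^{N_0}R$. Put
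$$\Lambda=\log(2^{N_0}R)+3,\qquad p_0=\frac1{1024\,n\Lambda^2},\qquad t=\sqrt{\frac{p_0}{8n^3}},\qquad s=\frac t{4n\Lambda}.$$
In each round, use linear coordinates in which $E=y_0+B^n$. Since $0\in E$, we have $|y_0|\le1$.

**Valid inequalities for $K$.** Define
$$g(x)=\inf\{\lambda>0:x\in\lambda S\},\qquad\varphi=\max\{\log g,0\},\qquad\chi=1-e^{-\varphi}.$$
For $z\in K$ and $\lambda\ge0$, the kernel property gives $g(x+\lambda z)\le g(x)+\lambda$. So $g$ is 1-Lipschitz in the original coordinates. In the current coordinates, $\varphi$ is Lipschitz and
$$0\le\varphi(x)\le\Lambda-3+|x|.\tag{13}$$
Where $g$ is differentiable, $\langle\nabla g,z\rangle\le1$ and $\langle\nabla g,x\rangle=g$. Hence, for almost every $x$ and all $z\in K$,
$$\langle\nabla\varphi(x),z-x\rangle\le-\chi(x).$$

Average this inequality over $x=y+sG$. Gaussian integration by parts gives
$$\langle a(y),z-y\rangle\le-b(y)\qquad\text{for all }z\in K,\tag{14}$$
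where
$$a(y)=\frac1s\,\mathbb E[\varphi(y+sG)\,G],\qquad
b(y)=\mathbb E\big[\chi(y+sG)-\varphi(y+sG)(|G|^2-n)\big].$$

Bisection along $[0,x]$ evaluates $\varphi(x)$ and $\chi(x)$ to error $\delta$ with $O(\log((\Lambda+|x|)/\delta))$ queries. For $|y|\le3/2$, the integrands defining $a(y)$ and $b(y)$ have second moments at most $\operatorname{poly}(n,\Lambda)$, by (13). So medians of sample means give estimates $\hat a,\hat b$ with $|\hat a-a(y)|,|\hat b-b(y)|\le1/200$. For failure probability $\delta'$, the expected cost is $\operatorname{poly}(n,\Lambda)\log(1/\delta')$.

**A thin direction yields a cut.** Let $Y=y_0+tG'$, where $G'$ is an independent standard Gaussian. We claim that if some width of $S$ is at most $t/2$, then
$$\Pr\Big(b(Y)\ge\frac1{16}\ \text{ and }\ |Y-y_0|\le\frac1{2n}\Big)\ge\frac{p_0}2.\tag{15}$$

Write $X=Y+sG=y_0+\omega G''$, where $\omega^2=s^2+t^2$ and $G''$ is standard Gaussian. The set $2S$ lies in a slab of width $t$, so $\Pr(X\in2S)\le1/2$. Outside $2S$ we have $\chi\ge1/2$. Thus $\mathbb E\chi(X)\ge1/4$.

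By (13), $\|\varphi(X)\|_{L^2}\le\Lambda$. Also,
$$\mathbb E\big[|G|^2-n\mid G''\big]=\frac{s^2}{\omega^2}\big(|G''|^2-n\big).$$
It follows that
$$\big|\mathbb E[\varphi(X)(|G|^2-n)]\big|\le\frac{s^2}{t^2}\sqrt{2n}\,\Lambda\le\frac18,$$
and so $\mathbb Eb(Y)\ge1/8$.

Conditional Cauchy–Schwarz gives $\|b(Y)\|_{L^2}\le1+\sqrt{2n}\,\Lambda\le2\sqrt n\,\Lambda$. Therefore
$$\frac1{16}\le\mathbb E\big[b(Y)1_{\{b(Y)\ge1/16\}}\big]\le2\sqrt n\,\Lambda\,\Pr\big(b(Y)\ge\tfrac1{16}\big)^{1/2}.$$
This gives $\Pr(b(Y)\ge1/16)\ge p_0$. Markov's inequality gives $\Pr(|Y-y_0|>1/(2n))\le4n^3t^2=p_0/2$. This proves (15).

**One round.** Draw $\lceil Cp_0^{-1}\log(N_0/\varepsilon)\rceil$ copies of $Y$. Discard those with $|Y-y_0|>1/(2n)$, and compute $\hat a,\hat b$ for the others.

Suppose one copy has $\hat b\ge1/20$. For $z\in K$ we have $|z-Y|\le2$, so (14) gives
$$\langle\hat a,z-Y\rangle\le-\frac1{20}+\frac3{200}<0.$$
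Thus $\hat a\ne0$, and we have a valid cut passing within $1/(2n)$ of the center of $E$. Make the shallow cut and continue. If no copy has $\hat b\ge1/20$, stop and return the current coordinates.

Choose $\delta'$ so that all estimates in $N_0$ rounds are accurate except with probability $\varepsilon/2$. Abort if $|y_0|>1$, if a chosen $\hat a$ vanishes, or if $N_0$ cuts have been made. None of these happens when the estimates are accurate.

Since $1/16-1/200>1/20$, (15) shows that, except with total probability $\varepsilon$, the algorithm stops in coordinates where every width of $S$ exceeds $t/2$. By Lemma 9, every width of $K$ is then at least $\eta t/(4n)$. By John's theorem, $K$ contains a ball of radius $r_0=\eta t/(8n^2)$. Finally, $K\subseteq E$ has all widths at most $2$, so Lemma 9 gives $\operatorname{diam}S\le4n/\eta$. ∎

### 5.2 A walk with many step sizes

Small steps near the boundary were used to handle cold starts in convex bodies in [NRS]. Here we choose the step size at random and prove a weak Poincaré inequality in the sense of [RW].

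**Lemma 11.** Suppose $K$ contains a ball of radius $r_0$ and $\operatorname{diam}S\le D_0$. The numbers $r_0$ and $D_0$ are known, but the center of the ball is not. From an $M$-warm start, one can sample within distance $\varepsilon$ of $\pi_S$ in time $\operatorname{poly}(n,D_0/r_0,1/\eta,\log(M/\varepsilon))$, using only the oracle for $S$.

*Proof.* Put
$$\kappa=\frac{r_0}{2nD_0},\qquad t_j=\frac{(1-\kappa)^j}{2n},\qquad J=\Big\lceil\frac2\kappa\log\frac M\varepsilon\Big\rceil.$$
At each step, stay put with probability $1/2$. Otherwise choose $j\in\{0,\dots,J\}$ uniformly, propose a uniform point of $x+t_jr_0B^n$, and move there if it lies in $S$. The transition operator $P$ is reversible for $\pi_S$, and $0\preceq P\preceq I$. Let $\mathcal E$ be its Dirichlet form. The rule is translation invariant, so for the analysis we may assume $r_0B^n\subseteq K$.

Let $f:S\to[0,M]$ be measurable, extended by zero. For $x\in S$, define
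$$f_j(x)=f((1-t_j)x),\qquad B_j(x)=(1-t_j)x+t_jr_0B^n\subseteq S.$$
Let $v_j(x)$ be the average of $(f(y)-f_j(x))^2$ over $y\in B_j(x)$. Since $(1-t_j)^n\ge1/2$, a change of variables gives
$$V:=\sum_{j=0}^J\int v_j\,d\pi_S\le8(J+1)\,\mathcal E(f).$$

**Consecutive scales.** The centers of $B_j(x)$ and $B_{j+1}(x)$ are at distance at most $\kappa t_jD_0=t_jr_0/(2n)$. So both balls contain the ball of radius $(1-\frac1{2n})t_jr_0$ about $(1-t_{j+1})x$. This ball has at least half the volume of each. Averaging over it gives $(f_j-f_{j+1})^2\le4(v_j+v_{j+1})$. Therefore
$$\int(f_J-f_0)^2\,d\pi_S\le8JV.$$

**The largest scale.** Let $p$ be the probability density proportional to $\min\{1,2n(1-|w|/r_0)_+\}$. Then $p\le2/|r_0B^n|$ and $|\nabla p|\le4n/(r_0|r_0B^n|)$. Put
$$F(x)=\int f\big((1-t_0)x+t_0w\big)p(w)\,dw.$$
On $S$ we have $(F-f_0)^2\le2v_0$. Differentiating the convolution as in Proposition 7 gives $|\nabla F|\le8n^2\sqrt{v_0}/r_0$.

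Apply (2) to $F$, with $\ell\le D_0$, and combine the estimates above:
$$\operatorname{Var}f_J\le A\,\mathcal E(f),\qquad A=CJ\Big(J+\frac{n^4D_0^2}{r_0^2\eta^2}\Big).$$
Now $\operatorname{Var}f_J$ is the variance of $f$ on $(1-t_J)S$. This subset of $S$ omits at most an $nt_J$ fraction of the volume. Hence
$$\operatorname{Var}f\le\operatorname{Var}f_J+nt_JM^2\le A\,\mathcal E(f)+\varepsilon^2.\tag{16}$$

**Convergence.** Let $h_i$ be the density of the walk after $i$ steps, relative to $\pi_S$. Then $0\le h_i\le M$. Since $P^2\preceq P$, we have $\operatorname{Var}h_{i+1}\le\operatorname{Var}h_i-\mathcal E(h_i)$. By (16),
$$\operatorname{Var}h_{i+1}-\varepsilon^2\le(1-1/A)\,(\operatorname{Var}h_i-\varepsilon^2).$$
After $\lceil2A\log(M/\varepsilon)\rceil$ steps, $\operatorname{Var}h_i\le2\varepsilon^2$. The total variation distance is then at most $\varepsilon$. ∎

*Proof of Theorem 4.* Apply Lemma 10 and then Lemma 11, each with accuracy $\varepsilon/2$, taking $D_0=4n/\eta$. Start the walk from a uniform point of the original unit ball. This start is $R^n$-warm in any linear coordinates, and the warmness enters the running time only through its logarithm. ∎
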